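\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Absolutely singular foliations from Fatou's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\T}{{\bf T}}
\newcommand{\rem}{\bigskip\noindent{\bf Remark: }}
\newcommand{\eproof}{\hfill$\Box$\bigskip}

\begin{document}
\maketitle

\section*{Introduction}

The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$
induces a hyperbolic automorphism $A_2$ of the torus $\T^2$, and the
product $A_3=A_2\times\mathrm{id}$ preserves the volume $m$ on $\T^3$.
Shub and Wilkinson \cite{SW} discovered that a perturbation of $A_3$ can
expand the neutral direction on average.

\bigskip

\noindent{\bf Theorem: }{\em One can approximate $A_3$ by $C^1$-open sets
of $m$-preserving $C^2$ diffeomorphisms $g$ with the following properties.
\begin{enumerate}
\item The volume $m$ is ergodic for $g$.
\item We have $\pi g=A_2\pi$ for a fibration $\pi:\T^3\to\T^2$ whose fibers
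are $C^2$ circles and form a foliation ${\cal W}^c_g$.
\item Let $E_p$ be the line tangent to ${\cal W}^c_g$ at $p$. For some
$\lambda^c>0$ and $m$-almost every $p$,
$$\frac1n\log\|D_pg^n|_{E_p}\|\longrightarrow\lambda^c .$$
\end{enumerate}}

\noindent Ruelle and Wilkinson \cite{RW} showed that these properties make
${\cal W}^c_g$ {\em absolutely singular}:

\bigskip

\noindent{\bf Theorem I: }{\em If an $m$-preserving $C^2$ diffeomorphism
$g$ has properties 1--3, then for some integer $k\geq1$ there is a set of
full volume that contains exactly $k$ points of each leaf of
${\cal W}^c_g$.}

\bigskip

They derived this from a general result, Theorem II below: an ergodic
measure of a skew product over an invertible base has atomic conditional
measures if its fiberwise exponents are negative. This note gives a short
proof of both theorems.

The idea is to fix a mass $t$ and consider the radius $r_t$ of the
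smallest ball about a point that has conditional mass at least $t$. If
there are no atoms, then $r_t$ is positive, and it tends to $0$ with $t$.
The dynamics preserves conditional mass, so for small $t$ it multiplies
$r_t$ by at most about the norm of the derivative. But $\log r_t$ cannot
decrease on average under a measure-preserving map. Hence the top
exponent is not negative.

\rem The earlier proofs that I know have two parts. One first shows that
a typical point has a neighborhood in its fiber that contracts along the
whole forward orbit. One then produces atoms by recurrence. In \cite{RW}
the first part rests on Pesin's regular neighborhoods, and the second on
a covering argument and first return times.

For independent random diffeomorphisms the result goes back to Le Jan
\cite{LJ}. In that line of work the second part is brief, because the
fiberwise square of the measure is invariant under the two-point motion;
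see \cite[Lemma 2.19]{FGS} and \cite{N}. Local contraction is still
needed as an input. Barrientos and Malicet \cite{BM} prove a local
contraction theorem for Lipschitz skew products without Pesin theory, so
that route, too, can do without a H\"older derivative.

The proof below omits both parts. It looks at one iterate at a time, uses
only the definition of the derivative, and concludes by Fatou's lemma.
Its ingredients are familiar. The reduction to finding a single atom is
as in \cite{LJ,RW}. Comparing masses and radii of balls under a fixed
iterate is common in estimates of dimension by entropy and exponents; see
\cite{Mu} and its references. The radius $r_t$ is used in geometric
inference \cite{CCM}, and it is classical that a coboundary with an
integrable upper bound cannot have negative integral. What I believe is
new is the application of this last fact to $\log r_t$.

\section{Proof of Theorem I}

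We begin with the setting of the general result.

Let $f$ be an invertible measure-preserving transformation of a standard
probability space $(X,\nu)$. Let $M$ be a closed Riemannian manifold, and
let $d$ be the minimum of $1$ and the Riemannian distance. We write
$B(p,r)$ for the closed $d$-ball. Given $C^1$ diffeomorphisms $\varphi_x$
of $M$ that depend measurably on $x\in X$, put
$$F(x,p)=(f(x),\varphi_x(p)),\qquad
F^n(x,p)=(f^n(x),\varphi^{(n)}_x(p)).$$
Let $\mu$ be an ergodic $F$-invariant probability measure that projects
to $\nu$, and disintegrate it as $d\mu(x,p)=d\mu_x(p)\,d\nu(x)$.

Let $L(x,p)$ be the least number $\geq1$ such that
$$d(\varphi_x(p),\varphi_x(q))\leq L(x,p)\,d(p,q)\qquad
\hbox{for all }q\in M.$$
Our integrability assumption is
\begin{equation}\label{e=int}
\log L\in L^1(\mu).
\end{equation}
In \cite{RW} the maps are $C^{1+\alpha}$ and $\log^+$ of the H\"older
norm of $D\varphi$ is integrable. This implies (\ref{e=int}), even if the
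norm is taken only over a ball of fixed radius $\delta<1$ about $p$.
Indeed, if $\|D\varphi_x\|\leq K$ on that ball, then
$L(x,p)\leq\max(K,1/\delta)$ by the mean value inequality and the bound
$d\leq1$.

So that Theorem I needs no change of coordinates, we allow the $\mu_x$ to
live on submanifolds. Let $M_x\subseteq M$ be compact embedded $C^1$
submanifolds such that, for almost every $x$,
$$\varphi_x(M_x)=M_{f(x)}\qquad\hbox{and}\qquad\mu_x(M_x)=1,$$
and such that $T_pM_x$ is measurable in $(x,p)$. {\em Theorem II of
\cite{RW} is obtained by taking $M_x=M$.} Set
$$a_n(x,p)=\|D_p\varphi^{(n)}_x|_{T_pM_x}\|.$$
The functions $\log a_n$ form a subadditive sequence over the ergodic map
$F$, and $\log^+a_1\leq\log L$ is integrable. For any such sequence,
Kingman's theorem \cite{K} says that $\frac1n\log a_n$ converges almost
everywhere to the constant
\begin{equation}\label{e=exp}
\lambda=\inf_{n\geq1}\frac1n\int\log a_n\,d\mu\ \in[-\infty,\infty).
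\end{equation}
This is the {\em top fiberwise exponent}, denoted $\lambda_l$ in
\cite{RW}.

\bigskip

\noindent{\bf Theorem II: }{\em If $\lambda<0$, then there are an integer
$k\geq1$ and a measurable set $S\subseteq X\times M$ such that
\begin{itemize}
\item $S$ has full $\mu$-measure;
\item each fiber $\{x\}\times M$ that meets $S$ does so in exactly $k$
points.
\end{itemize}}

\medskip

To deduce Theorem I, take
$$X=\T^2,\quad f=A_2^{-1},\quad M=\T^3,\quad \varphi_x=g^{-1},\quad
M_x=\pi^{-1}(x).$$
Let $\nu=\pi_*m$, and let $\mu$ be the image of $m$ under
$p\mapsto(\pi(p),p)$. This embedding intertwines $g^{-1}$ and $F$, so
$\mu$ is invariant and ergodic. The function $L$ is bounded. Since $E_p$
is a line and $g$ preserves $m$,
$$\frac1n\int\log a_n\,d\mu=-\frac1n\int\log\|D_pg^n|_{E_p}\|\,dm(p),$$
which tends to $-\lambda^c$ by property 3 and bounded convergence. Thus
$\lambda<0$. With $S$ as in Theorem II, the set
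$\{p:(\pi(p),p)\in S\}$ has full volume and meets each leaf in $k$ points
or not at all. Adding $k$ points from each leaf that it misses changes it
by a null set and proves Theorem I.

\rem Theorem II can fail over a noninvertible base, by an example of
Kifer discussed in \cite{RW}. Invertibility enters our proof only through
the standard identity
\begin{equation}\label{e=equiv}
(\varphi_x)_*\mu_x=\mu_{f(x)}\qquad\hbox{for $\nu$-almost every }x.
\end{equation}
It holds by uniqueness of disintegration, because
$y\mapsto(\varphi_{f^{-1}(y)})_*\mu_{f^{-1}(y)}$ is a disintegration of
$F_*\mu=\mu$.

\bigskip

\noindent{\bf Proof of Theorem II:}
By (\ref{e=equiv}), the function $(x,p)\mapsto\mu_x(\{p\})$ is
$F$-invariant, so it equals a constant $c$ almost everywhere. If $c>0$,
then for $x$ in a set of full measure, $\mu_x$ consists of exactly
$k=1/c$ atoms of mass $c$, and these atoms form the required set $S$. We
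therefore suppose that $c=0$, and show that $\lambda\geq0$.

For $0<t<1$, define
$$r_t(x,p)=\min\{r\geq0:\ \mu_x(B(p,r))\geq t\}.$$
The mass $\mu_x(B(p,r))$ is measurable in $(x,p)$, is nondecreasing and
right-continuous in $r$, and equals $1$ at $r=1$. So the minimum exists,
is measurable, and is at most $1$. For almost every $(x,p)$, the point
$p$ is not an atom of $\mu_x$ but lies in its support. These two facts
say that
\begin{equation}\label{e=radius}
r_t(x,p)>0\ \hbox{ for all }t,\qquad\hbox{and}\qquad
r_t(x,p)\to0\ \hbox{ as }t\to0.
\end{equation}

Fix $n\geq1$ and a typical point $(x,p)$. The set
$U_t=B(p,r_t(x,p))\cap M_x$ has $\mu_x$-measure at least $t$. By
(\ref{e=equiv}), its image under $\varphi_x^{(n)}$ has
$\mu_{f^n(x)}$-measure at least $t$. Hence
$$r_t(F^n(x,p))\ \leq\ \max_{q\in U_t}\,
d\bigl(\varphi^{(n)}_x(p),\varphi^{(n)}_x(q)\bigr).$$
The distance on the right is always at most $L_n(x,p)\,d(p,q)$, where
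$L_n=\prod_{i=0}^{n-1}L\circ F^i$. By the definition of the derivative,
it is also at most $(a_n(x,p)+o(1))\,d(p,q)$ as $q\to p$ in $M_x$. In
view of (\ref{e=radius}), we get almost everywhere
\begin{equation}\label{e=ratio}
\frac{r_t\circ F^n}{r_t}\leq L_n\qquad\hbox{and}\qquad
\limsup_{t\to0}\frac{r_t\circ F^n}{r_t}\leq a_n .
\end{equation}

For $\epsilon>0$ the function $\log(r_t+\epsilon)$ is bounded, so the
invariance of $\mu$ gives
$$\int\log\frac{r_t\circ F^n+\epsilon}{r_t+\epsilon}\,d\mu=0 .$$
Since $L_n\geq1$, the first inequality in (\ref{e=ratio}) bounds all of
these integrands from above by $\log L_n$, which is integrable by
(\ref{e=int}). We may therefore apply Fatou's lemma for upper limits,
first as $\epsilon\to0$ and then as $t\to0$, each along a sequence. With
the second inequality in (\ref{e=ratio}), this yields
$$0\ \leq\ \limsup_{t\to0}\int\log\frac{r_t\circ F^n}{r_t}\,d\mu
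\ \leq\ \int\log a_n\,d\mu .$$
As $n$ was arbitrary, (\ref{e=exp}) gives $\lambda\geq0$.\eproof

\end{document}
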